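\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\HH{{\mathfrak H}}
\def\dd{{\mathfrak d}}
\def\ff{{\mathfrak f}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[The spinor $L$-function of Miyawaki-Ikeda lifts]{An elementary computation of the spinor $L$-function of Miyawaki-Ikeda lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayashida determined the spinor $L$-function of a non-zero Miyawaki-Ikeda lift of two elliptic modular forms. We give a short proof of his theorem which treats all Hecke operators at once. It uses neither Jacobi forms nor the standard $L$-function of the lift. The main step is an identity for Siegel-Eisenstein series, and this identity comes from the fact that a rational $2\times2$ matrix becomes symmetric after multiplication by an element of $\mathrm{SL}_2(\Z)$.
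\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
Miyawaki~\cite{Mi} predicted that the $L$-functions of certain Siegel cusp forms of degree three are built from two elliptic modular forms. Ikeda~\cite{Ik2} obtained such forms, in general degree, by restricting the Duke-Imamoglu-Ibukiyama-Ikeda lift of~\cite{Ik1} to block diagonal matrices, and he found their standard $L$-functions provided that they do not vanish. The spinor $L$-function needs more, namely the Hecke operators whose similitude is not a square. It was found by Heim~\cite{He1} in degree $3$ and weight $12$, and by Hayashida~\cite{Ha3} for all lifts of two elliptic modular forms.

The aim of this note is to derive Hayashida's theorem directly from the Fourier expansion which defines the Duke-Imamoglu-Ibukiyama-Ikeda lift.

\subsection{}
To state the theorem, fix positive integers $k$ and $n$ with $k+n$ even, and normalized Hecke eigenforms $f\in S_{2k}(\Gamma_1)$ and $g\in S_{k+n}(\Gamma_1)$. Write their $p$-th Fourier coefficients as
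\[
\lambda_f(p)=p^{k-\frac12}(\alpha_p+\alpha_p^{-1}),\qquad
\lambda_g(p)=p^{\frac{k+n-1}2}(\beta_p+\beta_p^{-1}),
\]
and for $m\ge0$ put
\[
L(s,g\otimes\sym_mf):=\prod_p\prod_{i=0}^m\prod_{\pm}
\left(1-\alpha_p^{m-2i}\beta_p^{\pm1}p^{m(k-\frac12)+\frac{k+n-1}2-s}\right)^{-1}.
\]
Following Schmidt~\cite{Sch}, let $\alpha(r,m,n')$ count the subsets of $\{\pm1,\pm3,\dots,\pm(2n'-1)\}$ with $m$ elements and sum $r$, and let
\[
\beta(r,m,n'):=\alpha(r,m,n')-\alpha(r,m-2,n').
\]
These integers are non-negative for $0\le m\le n'$. We write $\mathcal F_{f,g}\in S_{k+n}(\Gamma_{2n-1})$ for the Miyawaki-Ikeda lift, whose definition is recalled in Section~\ref{ss:mi}.

\begin{theorem}[Hayashida~\cite{Ha3}]\label{thm:main}
Suppose that $\mathcal F_{f,g}\not\equiv0$. Then $\mathcal F_{f,g}$ is an eigenform of all Hecke operators, in particular of $T_{2n-1}(p)$ for every prime $p$, and
\begin{multline*}
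L(s,\mathcal F_{f,g},\mathrm{spin})=L(s,g\otimes\sym_{n-1}f)\\
\times\prod_{m=1}^{n-1}\prod_{\substack{|r|\le m(2n-m-2)\\ r\equiv m\bmod 2}}
L\left(s-m(k-\tfrac12)+\tfrac r2,\,g\otimes\sym_{n-m-1}f\right)^{\beta(r,m,n-1)}.
\end{multline*}
The two sides have the same Euler factor at every prime.
\end{theorem}

The identity therefore holds wherever the Euler products converge, and by continuation for all $s$; see the end of Section~\ref{ss:proof}. The formula was first stated by Murakawa~\cite{Mu}, whose argument is discussed in~\cite{He1,Ha3}.

The proof in~\cite{Ha3} computes the eigenvalue of $T_{2n-1}(p)$ from the generalized Maass relation of Yamazaki~\cite{Ya} and Hayashida~\cite{Ha1} and from a multiplication rule of Katsurada and Kawamura~\cite{KK}. It takes all Satake parameters but one from the standard $L$-function, known by the local representation theory of~\cite{Ik2} or by the calculations with Jacobi-Eisenstein series in~\cite{Ha2}. The last parameter is then found in two cases, according as $\lambda_g(p)$ vanishes or not.

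We keep the plan of Heim and Hayashida, which is to move a Hecke operator from one diagonal block to the other by a relation of Maass type. All the results just listed are replaced by a single relation, Lemma~\ref{lem:maass}, valid for an arbitrary double coset. For the usual generators of the Hecke ring, relations of this kind are given in terms of Fourier-Jacobi coefficients in~\cite{Ya,Ha2}, and the commutation rule between Hecke operators and the Siegel operator already enters in~\cite{Ha2}. The case $n=1$ is a symmetry due to Heim~\cite{He2}, and a Hecke duality for two blocks of equal size is studied by Garrett and Heim~\cite{GH}. Our contribution is the proof of the relation: after a normalization, it holds coset by coset, so that no cosets have to be counted. The passage from Eisenstein series to cusp forms is Ikeda's interpolation argument~\cite{Ik1}, which we reproduce. Apart from textbook facts, the equality of Euler factors rests only on Theorem~\ref{thm:ikeda} below.

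\vspace{3mm}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:ikeda} recalls the Duke-Imamoglu-Ibukiyama-Ikeda lift and the interpolation argument. In Section~\ref{sec:spinor} we prove the Maass relation and Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}

\subsection{Symbols}
The letters $p$ and $q$ denote primes, and $e(x):=e^{2\pi ix}$. Matrices act on row vectors from the right. We give $\Q^{2m}$ the alternating form with matrix $J_m:=\smat0{1_m}{-1_m}0$ and call its standard basis $u_1,\dots,u_m,v_1,\dots,v_m$. Put $\Gamma_m:=\mathrm{Sp}_m(\Z)\subset\mathrm{GL}_{2m}(\Z)$ and
\[
G_m:=\{M\in\mathrm{GL}_{2m}(\Q)\ ;\ MJ_m{}^tM=\nu(M)J_m,\ \nu(M)>0\}.
\]
An element $M=\smat ABCD$ of $G_m$ acts on functions on the Siegel upper half space $\HH_m$ by
\[
(F\|_lM)(Z):=\nu(M)^{ml/2}\det(CZ+D)^{-l}F\left((AZ+B)(CZ+D)^{-1}\right).
\]
Positive scalars act trivially. The space of cusp forms of weight $l$ for $\Gamma_m$ is $S_l(\Gamma_m)$.

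\subsection{Satake parameters and $L$-functions}
For the following facts see~\cite[Chapters 3 and 4]{An}. Let $\Delta_{m,p}:=G_m\cap\mathrm{GL}_{2m}(\Z[\frac1p])$. The local Hecke ring $\mathcal H_{m,p}$ consists of the finite sums $T=\sum a_i\Gamma_mM_i$ $(a_i\in\C,\ M_i\in\Delta_{m,p})$ which are invariant under right multiplication by $\Gamma_m$. It is spanned by double cosets and acts on modular forms by $F\|_lT:=\sum a_iF\|_lM_i$. The rings $\mathcal H_{m,p}$ generate the Hecke ring of $(\Gamma_m,G_m)$.

Every coset $\Gamma_mM\subset\Delta_{m,p}$ has a \emph{triangular} representative
\begin{equation}\label{eq:tri}
M=\begin{pmatrix}p^{d_0}\,{}^tD^{-1}&B\\0&D\end{pmatrix},\qquad
D=\begin{pmatrix}p^{d_1}&&*\\&\ddots&\\0&&p^{d_m}\end{pmatrix},
\end{equation}
and the Satake map $\Omega_m$ is the linear map with
\[
\Omega_m(\Gamma_mM):=x_0^{d_0}\prod_{j=1}^m(p^{-j}x_j)^{d_j}.
\]
A non-zero $F\in S_l(\Gamma_m)$ is an eigenform of $\mathcal H_{m,p}$ with Satake parameters $\mu_0,\dots,\mu_m$ if and only if
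\begin{equation}\label{eq:satake}
F\|_lT=\Omega_m(T)\left(p^{m(m+1-l)/2}\mu_0,\mu_1,\dots,\mu_m\right)F
\qquad(T\in\mathcal H_{m,p}).
\end{equation}
The power of $p$ appears because in the classical normalization, used in~\cite{Ha3}, a coset $\Gamma_mM$ acts by $\nu(M)^{m(l-m-1)/2}F\|_lM$. The operator $T_m(p)$ is the double coset of $\diag(1_m,p1_m)$ in that normalization. The Satake parameters of $g$ are $\beta_p^{-1}p^{(k+n-1)/2}$ and $\beta_p^2$, so that
\begin{equation}\label{eq:g}
g\|_{k+n}T=\Omega_1(T)\left(\beta_p^{-1}p^{\frac12},\beta_p^2\right)g\qquad(T\in\mathcal H_{1,p}).
\end{equation}
The Euler factor of $L(s,F,\mathrm{spin})$ at $p$ is
\[
\prod_{I\subset\{1,\dots,m\}}\Big(1-p^{-s}\mu_0\prod_{i\in I}\mu_i\Big)^{-1}.
\]

\section{Eisenstein series and Duke-Imamoglu-Ibukiyama-Ikeda lifts}\label{sec:ikeda}

For even $l>2n+1$ let
\[
E_l(Z):=\sum_{(C\ D)}\det(CZ+D)^{-l}\qquad(Z\in\HH_{2n})
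\]
be the Siegel-Eisenstein series. The sum runs over the coprime symmetric pairs modulo $\mathrm{GL}_{2n}(\Z)$ and converges absolutely.

For a positive definite rational symmetric matrix $S$ of size $2n$, write $(-1)^n\det(2S)=\dd_S\ff_S^2$, where $\dd_S$ is a fundamental discriminant or $1$, and $\ff_S\in\Q_{>0}$. If $S$ is half-integral, let $\widetilde F_S:=\prod_q\widetilde F_q(S;X_q)$ be the product of the normalized Siegel series of~\cite{Ik1}. Otherwise put $\widetilde F_S:=0$. We only need to know that $\widetilde F_S$ is a Laurent polynomial in finitely many of the variables $X_q$ and depends on $S$ alone.

The first part of the next theorem is the classical formula for the coefficients of $E_l$. The second is the construction of the lift.

\begin{theorem}[{\cite[Sections 1--3]{Ik1}}]\label{thm:ikeda}
{\rm(1)} For $S>0$, the $S$-th Fourier coefficient of $E_l$ is
\[
c_l(\dd_S)\,\ff_S^{\,l-n-\frac12}\,\widetilde F_S\big((q^{l-n-\frac12})_q\big),
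\]
where
\[
c_l(\dd_S):=\frac{2^nL(1+n-l,\chi_{\dd_S})}{\zeta(1-l)\prod_{i=1}^n\zeta(1+2i-2l)}\neq0.
\]

{\rm(2)} Let $\sum_ac(a)e(az)$ be an eigenform in the Kohnen plus space of weight $k+\frac12$ which corresponds to $f$. Then
\[
F_{2n}(Z):=\sum_{S>0}c(|\dd_S|)\,\ff_S^{\,k-\frac12}\,\widetilde F_S\big((\alpha_q)_q\big)\,e(\tr SZ)
\]
belongs to $S_{k+n}(\Gamma_{2n})$.
\end{theorem}

The form $F_{2n}$ is the Duke-Imamoglu-Ibukiyama-Ikeda lift of $f$. It inherits linear relations from the Eisenstein series, by the argument of~\cite[Lemma 10.1]{Ik1}.

\begin{lemma}\label{lem:transfer}
Let $N_i=\smat{A_i}{B_i}0{D_i}\in G_{2n}$ and $b_i\in\C[X^{\pm1}]$ be finitely many matrices and Laurent polynomials. If
\[
\sum_ib_i(p^{l-n-\frac12})\,E_l\|_lN_i=0
\]
for all even $l>2n+1$, then $\sum_ib_i(\alpha_p)\,F_{2n}\|_{k+n}N_i=0$.
\end{lemma}

\begin{proof}
The Fourier expansion of the last sum involves only positive definite rational matrices. Fix such a matrix $S$, and put
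\[
S_i:=\nu(N_i)^{-1}D_iS\,{}^tD_i,\qquad
\rho_i:=\nu(N_i)^{-n}|\det D_i|,\qquad
\xi_i:=e(\tr S_iB_iD_i^{-1}).
\]
Then $\dd_{S_i}=\dd_S$ and $\ff_{S_i}=\rho_i\ff_S$. For a modular form $F$ of even weight $l$, the $S$-th coefficient of $F\|_lN_i$ is $\rho_i^{-l}\xi_i$ times the $S_i$-th coefficient of $F$. By Theorem~\ref{thm:ikeda}, the $S$-th coefficients of the two sums in the lemma are therefore
\[
c_l(\dd_S)\,\ff_S^{\,l-n-\frac12}\,\Psi\big((q^{l-n-\frac12})_q\big)
\quad\text{and}\quad
c(|\dd_S|)\,\ff_S^{\,k-\frac12}\,\Psi\big((\alpha_q)_q\big),
\]
where the Laurent polynomial $\Psi:=\sum_ib_i(X_p)\rho_i^{-n-\frac12}\xi_i\widetilde F_{S_i}$ does not depend on $l$. Hence $\Psi\big((q^{l-n-\frac12})_q\big)=0$ for all even $l>2n+1$. By unique factorization, distinct monomials in the $X_q$ give geometric progressions in $l$ with distinct positive ratios, and these are linearly independent. Thus $\Psi=0$.
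\end{proof}

\section{The spinor $L$-function of Miyawaki-Ikeda lifts}\label{sec:spinor}

After defining the lift in Section~\ref{ss:mi}, we attach in Section~\ref{ss:zh} a Hecke operator of degree $1$ to each Hecke operator of degree $2n-1$. In Section~\ref{ss:maass} we show that the two act in the same way on the restriction of $F_{2n}$, and in Section~\ref{ss:proof} we read off the theorem. The prime $p$ is fixed.

\subsection{Miyawaki-Ikeda lifts}\label{ss:mi}
For $\tau\in\HH_{2n-1}$ and $\omega\in\HH_1$ put $\mathbb F(\tau,\omega):=F_{2n}\left(\smat\tau00\omega\right)$. This is a cusp form of weight $k+n$ in each variable. The Miyawaki-Ikeda lift is the Petersson product
\[
\mathcal F_{f,g}(\tau):=\langle\mathbb F(\tau,\cdot),g\rangle
=\int_{\Gamma_1\backslash\HH_1}\mathbb F(\tau,x+iy)\,\overline{g(x+iy)}\,y^{k+n-2}\,dx\,dy .
\]
Since the normalized eigenforms $h$ form an orthogonal basis of $S_{k+n}(\Gamma_1)$, we have
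\begin{equation}\label{eq:expand}
\mathbb F(\tau,\omega)=\sum_h\langle h,h\rangle^{-1}\mathcal F_{f,h}(\tau)\,h(\omega).
\end{equation}

We identify $\Q^{4n-2}$ with the span of the $u_j,v_j$ $(j<2n)$ in $\Q^{4n}$. If $M\in G_{2n-1}$ and $N\in G_1$ have the same similitude, then $M\times N\in G_{2n}$ denotes the element which acts by $M$ on $\Q^{4n-2}$ and by $N$ on the span of $u_{2n},v_{2n}$. Directly from the definitions,
\begin{equation}\label{eq:restrict}
\big(F_{2n}\|_{k+n}(M\times N)\big)\left(\smat\tau00\omega\right)=\big(\mathbb F\|^\tau M\|^\omega N\big)(\tau,\omega),
\end{equation}
where $\|^\tau$ and $\|^\omega$ are the actions of weight $k+n$ in the two variables.

\subsection{Lowering the degree of a Hecke operator}\label{ss:zh}
The construction in this subsection is that of Zharkovskaya~\cite{Zh}. Put
\[
V:=\Q v_2+\dots+\Q v_{2n-1},\qquad Q:=\{M\in\Delta_{2n-1,p}\ ;\ VM=V\}.
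\]
An element $M\in Q$ preserves the orthogonal complement $V+\Q u_1+\Q v_1$ of $V$ in $\Q^{4n-2}$. Let $M^*\in\Delta_{1,p}$ be the matrix of its action on $u_1,v_1$ modulo $V$, so that $\det M^*=\nu(M)$. Define $\epsilon(M)\in\Z$ by
\[
p^{\epsilon(M)}=\nu(M)^{n-1}\,|\det(M|_V)|^{-1}.
\]
Both $M\mapsto M^*$ and $\epsilon$ are homomorphisms. A triangular matrix~\eqref{eq:tri} lies in $Q$ and satisfies
\begin{equation}\label{eq:star}
M^*=\begin{pmatrix}p^{d_0-d_1}&*\\0&p^{d_1}\end{pmatrix},\qquad
\epsilon(M)=(n-1)d_0-\sum_{j=2}^{2n-1}d_j .
\end{equation}
For $\gamma\in\Gamma_1$, let $\tilde\gamma\in Q\cap\Gamma_{2n-1}$ act by $\gamma$ on the span of $u_1,v_1$ and fix the other basis vectors.

From now on $T=\sum_i\Gamma_{2n-1}M_i\in\mathcal H_{2n-1,p}$ is a double coset of similitude $\nu$, and the $M_i$ are triangular. We set
\[
T^*:=\sum_iw^{\epsilon(M_i)}\,\Gamma_1M_i^*,\qquad w:=\alpha_p\,p^{n+\frac12}.
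\]
Then $T^*\in\mathcal H_{1,p}$. Indeed, the elements of $Q\cap\Gamma_{2n-1}$ have $\epsilon=0$ and map into $\Gamma_1$, so any representatives in $Q$ may be used to compute $T^*$. For $\gamma\in\Gamma_1$ the $M_i\tilde\gamma$ are such representatives, whence $T^*\gamma=T^*$.

\subsection{A Maass relation for arbitrary double cosets}\label{ss:maass}
Put $t:=\smat\nu001$. The proof of the next lemma begins by placing a maximal isotropic subspace in standard position, as one does for pullbacks of Eisenstein series (cf.~\cite{Ga}).

\begin{lemma}\label{lem:maass}
For every even $l>2n+1$ we have
\[
\sum_iE_l\|_l(M_i\times t)=\sum_ip^{\,l\epsilon(M_i)}\,E_l\|_l(1\times\nu^{-1}M_i^*t).
\]
\end{lemma}

\begin{proof}
For a rational matrix $L$ with independent rows, let $\ct(L)>0$ be the generator of the $\Z$-module spanned by the maximal minors of $L$. We have $\ct(UL\gamma)=|\det U|\ct(L)$ for invertible rational $U$ and unimodular $\gamma$. Hence
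\[
E_l(Z)=\sum_L\ct(L)^l\det(CZ+D)^{-l},
\]
where $L=(C\ D)$ runs, modulo $\mathrm{GL}_{2n}(\Q)$, over the matrices whose rows are a basis of a maximal isotropic subspace of $\Q^{4n}$. For $N\in G_{2n}$, the substitution $L\mapsto LN^{-1}$ gives
\[
(E_l\|_lN)(Z)=\sum_LH(L,N)^l\det(CZ+D)^{-l},\qquad H(L,N):=\nu(N)^n\ct(LN^{-1}).
\]
So it is enough to show that, for each $L$,
\begin{equation}\label{eq:heights}
\sum_iH(L,M_i\times t)^l=\sum_i\left(p^{\epsilon(M_i)}H(L,1\times\nu^{-1}M_i^*t)\right)^l.
\end{equation}

We first normalize $L$. A change of basis $L\mapsto UL$ multiplies both sides of~\eqref{eq:heights} by $|\det U|^l$. Replacing $L$ by $L(\gamma\times1)$ with $\gamma\in\Gamma_{2n-1}$ changes neither side: it permutes the terms on the left because $T$ is a double coset, and $\gamma\times1$ commutes with the matrices on the right.

The row space of $L$ meets $\Q^{4n-2}$ in dimension at least $2n-2=\dim V$. The group $\Gamma_{2n-1}$ is transitive on isotropic subspaces of a given dimension, since a basis of a primitive isotropic sublattice extends to a symplectic basis. We may thus assume that the row space contains $V$. It is then orthogonal to $V$, so we may take as rows of $L$ the vectors $v_2,\dots,v_{2n-1}$ and two vectors in the span of $u_1,v_1,u_{2n},v_{2n}$. Write the coordinates of these two vectors as a matrix $(P,\,R)$ with $2\times2$ blocks $P$ and $R$, and put
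\[
Y:={}^tPJ_1R\,t^{-1}.
\]
By the elementary divisor theorem, $Y=\gamma_1\delta\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma_1$ and $\delta$ diagonal. Take $\gamma={}^t\gamma_1^{-1}\gamma_2$ and replace $L$ by $L(\tilde\gamma\times1)$. This replaces $P$ by $P\gamma$, and $Y$ by ${}^t\gamma Y={}^t\gamma_2\delta\gamma_2$. Hence we may also assume that \emph{$Y$ is symmetric}.

Now~\eqref{eq:heights} holds term by term. To see this, fix $M=M_i$ and put $K:=(M^*)^{-1}$. The rows of $L(M\times t)^{-1}$ lie in the sum of $V$ and the span of $u_1,v_1,u_{2n},v_{2n}$. With respect to this sum the matrix is block triangular, with diagonal blocks $(M|_V)^{-1}$ and $(PK,\,Rt^{-1})$. In the same way $L(1\times\nu^{-1}M^*t)^{-1}$ has the blocks $1$ and $(P,\,\nu Rt^{-1}K)$. Therefore
\begin{align*}
H(L,M\times t)&=p^{\epsilon(M)}\,\nu\ct(PK,\,Rt^{-1}),\\
H(L,1\times\nu^{-1}M^*t)&=\ct(P,\,\nu Rt^{-1}K).
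\end{align*}
The six maximal minors of any $2\times4$ matrix $(P',\,R')$ are $\det P'$, $\det R'$ and the entries of ${}^tP'J_1R'$. Since $\det K=\det t^{-1}=\nu^{-1}$, we get
\begin{align*}
\nu\ct(PK,\,Rt^{-1})&=\gcd(\det P,\ \det R,\ \text{entries of }\nu\,{}^tKY),\\
\ct(P,\,\nu Rt^{-1}K)&=\gcd(\det P,\ \det R,\ \text{entries of }\nu\,YK).
\end{align*}
These numbers are equal, because ${}^tKY$ is the transpose of $YK$.
\end{proof}

\begin{cor}\label{cor:duality}
We have $\mathbb F\|^\tau T=\mathbb F\|^\omega T^*$.
\end{cor}

\begin{proof}
All the matrices in Lemma~\ref{lem:maass} have lower left block $0$, and $p^{l\epsilon(M_i)}$ is the value of $(p^{n+\frac12}X)^{\epsilon(M_i)}$ at $X=p^{l-n-\frac12}$. So Lemma~\ref{lem:transfer} gives
\[
\sum_iF_{2n}\|_{k+n}(M_i\times t)=\sum_iw^{\epsilon(M_i)}F_{2n}\|_{k+n}(1\times\nu^{-1}M_i^*t).
\]
By~\eqref{eq:restrict} this restricts to $\mathbb F\|^\tau T\|^\omega t=\mathbb F\|^\omega T^*\|^\omega t$, and we cancel $t$.
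\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

\begin{lemma}\label{lem:satake}
If $\mathcal F_{f,g}\not\equiv0$, then $\mathcal F_{f,g}$ is an eigenform of $\mathcal H_{2n-1,p}$ with Satake parameters
\[
\mu_0=\alpha_p^{n-1}\beta_p^{-1}p^{(n-\frac12)k},\qquad
\mu_1=\beta_p^2,\qquad
\mu_j=\alpha_p^{-1}p^{j-n-\frac12}\quad(2\le j\le2n-1).
\]
\end{lemma}

\begin{proof}
Insert~\eqref{eq:expand} in Corollary~\ref{cor:duality}. Each $h$ is an eigenform of $T^*$, so comparing the coefficients of $g(\omega)$ and using~\eqref{eq:g} yields
\[
\mathcal F_{f,g}\|_{k+n}T=\Omega_1(T^*)\left(\beta_p^{-1}p^{\frac12},\beta_p^2\right)\mathcal F_{f,g}.
\]
By~\eqref{eq:star}, a triangular representative $M$ contributes to this eigenvalue the term
\[
\left(w^{n-1}\beta_p^{-1}p^{\frac12}\right)^{d_0}\left(p^{-1}\beta_p^2\right)^{d_1}\prod_{j=2}^{2n-1}w^{-d_j}.
\]
We have $w^{-1}=p^{-j}\mu_j$ for $j\ge2$, and
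\[
w^{n-1}\beta_p^{-1}p^{\frac12}=\alpha_p^{n-1}\beta_p^{-1}p^{(n-\frac12)n}=p^{(n-\frac12)(n-k)}\mu_0 .
\]
So the term is the value of $\Omega_{2n-1}(\Gamma_{2n-1}M)$ at $\big(p^{(n-\frac12)(n-k)}\mu_0,\mu_1,\dots,\mu_{2n-1}\big)$. As $T$ was an arbitrary double coset, this is~\eqref{eq:satake} for $m=2n-1$ and $l=k+n$.
\end{proof}

It remains to group the linear factors of the spinor Euler factor, as is done for $F_{2n}$ in~\cite{Mu,Sch}. Put $n':=n-1$ and
\[
Z_{r,j}:=\prod_\pm\left(1-\alpha_p^{n'-j}\beta_p^{\pm1}p^{(n-\frac12)k-\frac r2-s}\right)^{-1}
\qquad(r\in\Z,\ 0\le j\le2n').
\]
The parameters $\mu_2,\dots,\mu_{2n-1}$ are the numbers $\alpha_p^{-1}p^{-a/2}$ with $a=\pm1,\pm3,\dots,\pm(2n'-1)$. Hence the Euler factor of $L(s,\mathcal F_{f,g},\mathrm{spin})$ at $p$ is $\prod_{r,j}Z_{r,j}^{\alpha(r,j,n')}$.

For $0\le m\le n'$, both $\alpha(r,m,n')$ and $\alpha(r,m-2,n')$ vanish unless $|r|\le m(2n'-m)$ and $r\equiv m\bmod2$. Also $\beta(0,0,n')=1$. So the right-hand side in Theorem~\ref{thm:main} is the product, over $0\le m\le n'$ and all $r\in\Z$, of the $\beta(r,m,n')$-th powers of
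\[
L\left(s-m(k-\tfrac12)+\tfrac r2,\,g\otimes\sym_{n'-m}f\right).
\]
Since $n'(k-\frac12)+\frac{k+n-1}2=(n-\frac12)k$, the Euler factor of this function at $p$ is $Z_{r,m}Z_{r,m+2}\cdots Z_{r,2n'-m}$. With $j_0:=\min(j,2n'-j)$, the total exponent of $Z_{r,j}$ on the right is therefore the telescoping sum
\[
\sum_{\substack{0\le m\le j_0\\ m\equiv j_0\bmod2}}\beta(r,m,n')=\alpha(r,j_0,n')=\alpha(r,j,n').
\]
The last equality holds because a subset and the negative of its complement have the same sum. The Euler factors agree, and Theorem~\ref{thm:main} is proved. \qed

\vspace{3mm}

We add a word on the range of $s$. By Deligne's theorem $|\alpha_p|=|\beta_p|=1$, so all the Euler products converge absolutely for $\mathrm{Re}(s)>(n-\frac12)k+\frac12(n-1)^2+1$. In~\cite{Ha3} the identity is stated for $\mathrm{Re}(s)>(n-\frac12)k+1$, where the first factor converges absolutely and the shifted factors have to be understood by continuation. This continuation exists, since all symmetric powers of a cuspidal eigenform of level one are automorphic~\cite{NT} and Rankin-Selberg $L$-functions are meromorphic on $\C$~\cite{Sh}. Thus Theorem~\ref{thm:main} holds as an identity of meromorphic functions on the whole plane.

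\subsection{An example}
Let $n=2$, so that $\mathcal F_{f,g}\in S_{k+2}(\Gamma_3)$, and suppose that $\mathcal F_{f,g}\not\equiv0$. Lemma~\ref{lem:satake} gives
\[
(\mu_0,\mu_1,\mu_2,\mu_3)=\left(\alpha_p\beta_p^{-1}p^{\frac{3k}2},\ \beta_p^2,\ \alpha_p^{-1}p^{-\frac12},\ \alpha_p^{-1}p^{\frac12}\right).
\]
The eigenvalue of $T_3(p)$ is $\mu_0\prod_{j=1}^3(1+\mu_j)=\lambda_g(p)\left(\lambda_f(p)+p^k+p^{k-1}\right)$, and
\[
L(s,\mathcal F_{f,g},\mathrm{spin})=L(s,g\otimes\sym_1f)\,L(s-k,g)\,L(s-k+1,g).
\]
For $k=10$ this is the formula conjectured in~\cite{Mi} and proved in~\cite{He1}.

\end{document}
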